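\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\g}{\gamma}
\renewcommand{\phi}{\varphi}

\keywords{loss network, ergodicity, insensitivity, entropy, large deviations}

\begin{document}

\title{Kelly's conjecture and large deviations for loss networks on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a line of relays with finite capacity, in which transmitters arrive as a Poisson process and request an interval of random length for a random time. Kelly conjectured in 1991 that, for exponential transmission times and lengths of finite mean, this network has a unique stationary law, given by a conditioned $M/G/\infty$ queue. This was known in light traffic under additional moment assumptions. We prove the conjecture for every arrival rate and every capacity. The proof covers general transmission times and gives convergence from every initial state, at exponential speed under further moment conditions. We then derive a large deviation principle for the number of frustrated transmitters in a large space-time window. For independent lengths and times, its rate function has a unique zero if and only if their product has an exponential moment.
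\end{abstract}

\maketitle

\section{Introduction and main results}
In a loss network, a user who finds one of the requested resources exhausted is turned away. With finitely many resources, the equilibrium is a Poisson law conditioned on the capacity constraints, and the blocking probabilities depend on the transmission times only through their means, see~\cite{BLL,Ke91}. For a spatially extended network, this \emph{product form} is useful only if the system approaches it locally in a time that does not grow with the size of the network.

\medskip
Hirsch, Jahnel and Patterson~\cite{HJP} and Hirsch and Jahnel~\cite{HJ} analyzed the rejected users of a spatial relay network on the level of large deviations, the second paper allowing for random transmission times. There, the domain and the time horizon are bounded, the density of users tends to infinity, and every transmitter occupies a single relay. A basic model with local geometry is Kelly's network on the line~\cite{Ke87,Ke91}, where a transmission occupies all relays between its two endpoints. For exponential transmission times and ranges of finite mean, Kelly~\cite{Ke91} conjectured that the infinite network has exactly one stationary law, namely an $M/G/\infty$ queue conditioned never to exceed the capacity. Ferrari and Garcia~\cite{FG} proved this when the range has a finite third moment and the arrival rate is small. Their conditions were relaxed in~\cite{FFG,GM}. All these arguments rest on a subcritical percolation process and are therefore confined to light traffic.

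\medskip
In this paper, we prove Kelly's conjecture in full, extend it to general transmission times and show convergence from every initial state. The proof is based on relative entropy. For reversible lattice spin systems with positive rates, the corresponding one-dimensional results are classical~\cite{HS,Ze}, see also~\cite{JK}. Closer to our argument are~\cite{MST,MT}, which treat noisy dynamics preserving a product measure. From this line of work we take the idea of comparing the entropy destroyed inside a window with the entropy entering through its boundary. In a loss network, however, nothing is destroyed at a uniform rate, since a transmission can store information for an arbitrarily long time and spread it over an arbitrarily long distance. Our main step is to show that such transmissions pick up only a small fraction of the available entropy when they are admitted. First moments suffice for this.

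\medskip
Let us describe the model. Every point of $\R$ is a relay with $N\ge1$ channels. The transmitters form a Poisson point process $\Pi=\{(X_i,S_i,U_i,D_i)\}_{i\ge1}$. The \emph{starting points} $(X_i,S_i)\in\R\times(0,\infty)$ have constant intensity $\la>0$, and the marks $(U_i,D_i)$ are iid copies of a pair $(U,D)$ with law $\pi$ on $(0,\infty)^2$. Transmitter $i$ requests one channel at every relay of $[X_i,X_i+U_i]$ during $[S_i,S_i+D_i)$. If one of these relays is \emph{saturated} on arrival, meaning that all its channels are in use, then the request is lost and, in the terminology of~\cite{HJ}, the transmitter is \emph{frustrated}. Otherwise the request is accepted. We assume throughout that
\begin{equation}\label{momEq}
\E[(1+U)(1+D)]<\infty.
\end{equation}
For independent $U$ and $D$, this says that both have finite mean.

A transmission in progress is a \emph{call} $z=(x,u,r)\in\X=\R\times(0,\infty)^2$, with interval $[x,x+u]$ and remaining time $r$. For an interval $W$, let $\X_W$ be the set of calls whose interval meets $W$. A set of calls is \emph{admissible} if it covers no relay more than $N$ times. The state $\eta_t$ of the network is the set of calls in progress at time $t$. It belongs to the space $\Omega$ of admissible sets $\eta$ such that $\eta\cap\X_W$ is finite for all bounded $W$. Since $\E[U]<\infty$, the intervals requested up to a given time form finite clusters. Treating each cluster in chronological order defines the Markov process $(\eta_t)_{t\ge0}$ from any initial state in $\Omega$.

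\medskip
We address two questions.
\begin{enumerate}
\item Is the long-run risk of frustration given by the product form, whatever the load and the initial state?
\item How unlikely is an atypical number of frustrated transmitters in a large region of space and time?
\end{enumerate}

\subsection{The long-time limit}
Without capacity constraints, the calls in equilibrium form a Poisson point process on $\X$ with intensity measure
$$m(\d x,\d u,\d r)=\la\,\d x\,\P(U\in\d u,\,D>r)\,\d r.$$
If space is read as time, their intervals are the service periods of a stationary $M/G/\infty$ queue. For a compact interval $W$, let $\mu_W$ be the law of this process in $\X_W$, conditioned to be admissible. Equivalently, the queue is conditioned to hold at most $N$ customers throughout $W$. We write $\Vert\nu-\nu'\Vert_R$ for the total variation distance between the laws of $\eta\cap\X_{[-R,R]}$ under $\nu$ and $\nu'$.

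\begin{theorem}\label{mainThm}
Let $\la>0$ and $N\ge1$ be arbitrary, and assume~\eqref{momEq}.
\begin{enumerate}
\item The network has a unique stationary law $\mu$ on $\Omega$. For every $R$, it satisfies $\Vert\mu_{[-L,L]}-\mu\Vert_R\to0$ as $L\uparrow\infty$.
\item The law $\nu_t$ of $\eta_t$ converges to $\mu$ from every initial state. More precisely, for all $R,\e>0$ there are $L,t_0<\infty$ such that, if the initial calls meeting $[-L,L]$ end by some time $r_0$, then $\Vert\nu_t-\mu\Vert_R\le\e$ for all $t\ge r_0+t_0$.
\item Suppose that $\E[U^{1+\theta}+e^{\theta D}]<\infty$ for some $\theta>0$. Then there are $c,C>0$ such that, if all initial calls end by time $r_0$, then $\Vert\nu_{r_0+t}-\mu\Vert_R\le C(1+R)e^{-ct}$ for all $R,t\ge0$.
\end{enumerate}
\end{theorem}

Kelly's conjecture is part (1) for an exponential $D$ independent of $U$. Indeed, in that case a stationary law for the process of intervals yields one on $\Omega$ by attaching independent exponential remaining times. By part (2), the risk of frustration for a transmitter of range $u$ converges to
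$$b(u)=\mu([0,u]\text{ contains a saturated relay}).$$
This function depends on $\pi$ only through the measure $\E[D;\,U\in\d u]$. Hence, the insensitivity of finite loss networks carries over to the line.

\subsection{The large-volume limit}
As in~\cite{HJ}, we now count frustrated transmitters in a bounded region. Start from the empty state and offer only those requests whose rectangle $[X_i,X_i+U_i]\times[S_i,S_i+D_i]$ lies in $[0,n]^2$. Let $\Gamma_n$ be the number of frustrated transmitters divided by $n^2$, and put $g_*=\la\E[b(U)]$. We will see that $g_*<\la$.

\begin{theorem}\label{ldpThm}
Let $U$ and $D$ be independent with finite means. Then $\{\Gamma_n\}_n$ satisfies the large deviation principle with speed $n^2$ and a convex good rate function $I$. Moreover, the following dichotomy holds.
\begin{enumerate}
\item If $\E[e^{\theta UD}]<\infty$ for some $\theta>0$, then $g_*$ is the only zero of $I$.
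\item Otherwise, $I$ vanishes on the whole interval $[g_*,\la]$.
\end{enumerate}
\end{theorem}

For exponential transmission times, the first case occurs exactly when the range is bounded. In the second case, even the frustration of almost all transmitters has a probability that is subexponential in the volume. The function $I$ is obtained by subadditivity, and we do not give a closed formula for it.

\subsection{Organization of the manuscript}
Section~\ref{out1Sec} deduces Theorem~\ref{mainThm} from five propositions, which are proved in Section~\ref{sup1Sec}. Sections~\ref{out2Sec} and~\ref{sup2Sec} do the same for Theorem~\ref{ldpThm}. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $\la$, $N$ and $\pi$.

\section{Outline of proof for Theorem~\ref{mainThm}}\label{out1Sec}
We compare the network on the line with the \emph{closed network} on $W$, which contains and is offered only calls meeting $W$. The proof has two stages. First, at large times the relative entropy of $\eta_t\cap\X_W$ with respect to $\mu_W$ is bounded by a constant that does not depend on $W$. Second, the closed network removes this remaining entropy in a time that does not depend on $W$ either.

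We begin with locality and with the product form. Let $(Y_t)_{t\ge0}$ be a compound Poisson process with the finite jump measure $\la\P(U>y)\,\d y$ on $(0,\infty)$.

\begin{proposition}\label{locProp}
Let $W=[-L,L]$ and $R<L$. Consider two networks whose initial states agree on $\X_W$. Suppose that each is offered a subset of $\Pi$ containing all requests with interval in $W$. Then, outside an event of probability at most $2\P(Y_t\ge L-R)$, their states agree on $\X_{[-R,R]}$ up to time $t$.
\end{proposition}

\begin{proposition}\label{eqProp}
The law $\mu_W$ is stationary for the closed network on $W$. Moreover, there is a translation-invariant law $\mu$ on $\Omega$, stationary for the network on the line, such that $\Vert\mu_W-\mu\Vert_R\le Ce^{-c(L-R)}$ whenever $W\supset[-L,L]$ and $R<L$.
\end{proposition}

Fix $K_0\ge1$ with $\P(U\le K_0)>0$, and let $K\ge K_0$ be a threshold to be chosen below. A call is \emph{short} if $u\le K$ and $r\le K$, and \emph{long} otherwise. The calls that will still be present and long after a further time $\tau\ge0$ form the set
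$$\A_\tau=\{(x,u,r)\in\X_W:\ r>\tau+K,\text{ or }u>K\text{ and }r>\tau\}.$$
Write $h(\cdot|\cdot)$ for relative entropy. Let $H(t)$ and $H_\tau(t)$ be the relative entropies of the laws of $\eta_t\cap\X_W$ and $\eta_t\cap\A_\tau$ with respect to their laws under $\mu_W$. Then $H_\tau(t)\le H(t)$, and $H_\tau(t)$ is non-increasing in $\tau$. We use this notation for the network on the line, in which case we set $\chi=1$, and for the closed network on $W$, in which case we set $\chi=0$.

\begin{proposition}\label{aprioriProp}
If the initial calls meeting $W$ end by time $r_0$, then for all $t\ge r_0$ and $\tau\ge0$,
$$H(t)\le m(\X_W)\qquad\text{and}\qquad H_\tau(t)\le(1+m(\X_W))\,m(\A_\tau).$$
\end{proposition}

The next result says that a fixed fraction of the entropy carried by the short calls disappears within time $K$.

\begin{proposition}\label{shortProp}
There are $\g\in(0,1)$ and $C_K<\infty$, depending on $K$ but not on $W$, such that whenever $H(t)<\infty$,
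$$H(t+K)\le(1-\g)H(t)+\g H_0(t)+\chi C_K.$$
\end{proposition}

The entropy of the long calls is controlled by the entropy that was present when they arrived. The relevant weight is
$$k(\tau)=\la\,\E[1+U;\ D>\tau+K,\text{ or }U>K\text{ and }D>\tau].$$

\begin{proposition}\label{longProp}
There is $C_0\ge1$, depending neither on $K$ nor on $W$, such that whenever $H$ is finite on $[t',t]$ and $\tau\ge0$,
$$H_\tau(t)\le H_{\tau+t-t'}(t')+\int_{t'}^tk(\tau+t-s)\big(C_0H(s)+2\chi\big)\,\d s.$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{mainThm}]
Put $\kappa(\tau)=\int_\tau^\infty k(s)\,\d s$. Since $\kappa(0)\le\la\E[(1+U)D;\,U\vee D>K]$, assumption~\eqref{momEq} allows us to fix $K$ such that $C_0\kappa(0)\le1/2$.

\medskip
\emph{Step 1: the network on the line.}
Fix $W$. Let $\bar H(t)$ be the supremum of $H(r_0+s)$ over all $s\ge t$, all $r_0\ge0$ and all initial states whose calls in $\X_W$ end by time $r_0$. Define $\bar H_\tau(t)$ in the same way. These functions are non-increasing, and they are finite by Proposition~\ref{aprioriProp}. For $t\ge T$, Propositions~\ref{aprioriProp} and~\ref{longProp} give
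$$\bar H_\tau(t)\le(1+m(\X_W))\,m(\A_{\tau+T})+\big(C_0\bar H(t-T)+2\big)\kappa(\tau).$$
Sending first $t$ and then $T$ to infinity shows that $\bar H_\tau(\infty)\le(C_0\bar H(\infty)+2)\kappa(\tau)$. Inserting the case $\tau=0$ into Proposition~\ref{shortProp}, we obtain $\bar H(\infty)\le(1-\g/2)\bar H(\infty)+\g+C_K$. Hence, with $C_1=2+2C_K/\g$,
\begin{equation}\label{boundEq}
\bar H(\infty)\le C_1\qquad\text{and}\qquad\bar H_\tau(\infty)\le(C_0C_1+2)\kappa(\tau).
\end{equation}
These bounds do not depend on $W$.

\medskip
\emph{Step 2: the closed network.}
Start the closed network from a law with $H(0)<\infty$. Since $\mu_W$ is stationary, $H$ is non-increasing. For $t\ge\tau$, Proposition~\ref{longProp} gives
$$H_0(t)\le\tfrac12H(t-\tau)+e_\tau,\qquad\text{where }e_\tau=H_\tau(0)+C_0\kappa(\tau)H(0).$$
By Proposition~\ref{shortProp}, $H(t+K)\le(1-\g/2)H(t-\tau)+\g e_\tau$. Iterating, we get
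\begin{equation}\label{decayEq}
H(j(\tau+K))\le(1-\g/2)^jH(0)+2e_\tau,\qquad j\ge1.
\end{equation}

\medskip
\emph{Step 3: parts (1) and (2).}
Let $R,\e>0$. Choose $\tau$ and $j$ such that the right-hand side of~\eqref{decayEq} is smaller than $\e^2/4$ when $H(0)$ and $H_\tau(0)$ are replaced by the bounds in~\eqref{boundEq}. Put $T=j(\tau+K)$. Next, choose $W=[-L,L]$ so large that
$$2\P(Y_T\ge L-R)+\Vert\mu_W-\mu\Vert_R\le\e/2.$$
By Step 1, there is $t_1$ such that for $t\ge r_0+t_1$ the closed network started from $\eta_t\cap\X_W$ has entropy at most $\e^2/4$ after time $T$. Pinsker's inequality and Proposition~\ref{locProp} then give $\Vert\nu_{t+T}-\mu\Vert_R\le\e$. This proves part (2). Every state in $\Omega$ admits a finite $r_0$, so by dominated convergence $\nu_t$ converges to $\mu$ from every initial law. Together with Proposition~\ref{eqProp}, this proves part (1).

\medskip
\emph{Step 4: part (3).}
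We may assume $\theta\le1$. By H\"older's inequality, $\E[(1+U)e^{cD}]<\infty$ for some $c>0$. Let $W=[-L,L]$ with $L\ge1$, and start the closed network from $\eta_{r_0}\cap\X_W$. By Proposition~\ref{aprioriProp}, $H(0)\le CL$, and for small $c_1>0$ we have
$$H_s(0)\le CL^2e^{-c_1s},\qquad C_0\int_0^\infty e^{c_1s}k(s)\,\d s\le\tfrac23,\qquad e^{c_1K}(1-\g/3)<1.$$
By Propositions~\ref{shortProp} and~\ref{longProp}, the finite quantity $M=\sup_{s\le t}e^{c_1s}H(s)$ satisfies
$$M\le CL^2+e^{c_1K}(1-\g/3)M.$$
Thus $H(t)\le CL^2e^{-c_1t}$. Moreover, $\E[Y_t^\theta]\le\la t\,\E[U^{1+\theta}]$, because $y\mapsto y^\theta$ is subadditive. Consequently,
$$\Vert\nu_{r_0+t}-\mu\Vert_R\le CLe^{-c_1t/2}+Ct(L-R)^{-\theta}+Ce^{-c(L-R)},$$
and the choice $L=R+e^{c_1t/4}$ completes the proof.
\end{proof}

\section{Proofs of supporting results for Theorem~\ref{mainThm}}\label{sup1Sec}
Section~\ref{auxSec} collects properties of the product form and of relative entropy. Section~\ref{basicSec} proves Propositions~\ref{locProp}--\ref{aprioriProp}, and Section~\ref{shortSec} treats the short calls. Section~\ref{subSec} contains the main estimate, which is applied to the long calls in Section~\ref{longSec}.

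\subsection{Auxiliary results}\label{auxSec}
For a finite diffuse measure $m'$, we regard $\Lambda_{m'}=\sum_{n\ge0}(m')^{\otimes n}/n!$ as a measure on finite sets. Its normalization is the Poisson law with intensity $m'$. Summing over all subsets with the multivariate Mecke formula~\cite{LP} shows that
\begin{equation}\label{subsetEq}
\text{any random subset of a Poisson process with intensity $m'$ has law at most $\Lambda_{m'}$.}
\end{equation}

Let $W$ be a compact interval. For a Borel set $B\subset\X_W$ and a finite admissible set $a$ of calls outside $B$, put
$$Q_{B,a}(\d\eta)=Z_{B,a}^{-1}\,\one\{a\cup\eta\text{ is admissible}\}\,\Lambda_{m|_B}(\d\eta),\qquad1\le Z_{B,a}\le e^{m(B)}.$$
Thus $\mu_W=Q_{\X_W,\emptyset}$. Under $Q_{B,a}$, saturation always refers to $a\cup\eta$. We say that a call \emph{fits} if its interval contains no saturated relay. If all calls involved meet $W$, it suffices to check the relays in $W$. The definition and the Mecke formula give the following for $B'\subset B$.
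\begin{enumerate}
\item[(Q1)] Given $\eta\setminus B'=\xi$, the set $\eta\cap B'$ has law $Q_{B',a\cup\xi}$.
\item[(Q2)] Given $\eta\setminus B'$, the set $\eta\cap B'$ is empty with probability at least $e^{-m(B')}$.
\item[(Q3)] The mean number of calls in $B'$ is $\int_{B'}Q_{B,a}(z\text{ fits})\,m(\d z)$.
\end{enumerate}
The calls meeting an interval of length $u$ have $m$-measure $\rho+\la\E[D]u$, where $\rho=\la\E[UD]$.

We freely use the chain rule, joint convexity and the data processing inequality for relative entropy, as well as Pinsker's inequality and the bound
\begin{equation}\label{dvEq}
\textstyle\int F\,\d P\le h(P|P')+\log\int e^F\,\d P'.
\end{equation}
For $p,q\ge0$, put $\phi(p,q)=p\log(p/q)-p+q=\sup_{v\in\R}\{pv-q(e^v-1)\}$, with $\phi(0,0)=0$.

\begin{lemma}\label{entLem}
Let $P,P'$ be probability measures, $G$ an event and $g$ a bounded function. Then,
\begin{enumerate}
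\item $\phi(P(G),P'(G))\le h(P|P')$,
\item $\big(\int g\,\d P-\int g\,\d P'\big)^2\le2h(P|P')\int g^2\,\d(P+P')$, and
\item $\phi(p,q)\le2\phi(p,q')+(q'-q)^2/q$ for all $p,q'\ge0$ and $q>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is data processing. Part (2) follows from the Cauchy--Schwarz inequality and $\int(\sqrt{\d P}-\sqrt{\d P'})^2\le h(P|P')$. For part (3), let $v\in\R$ and $w=e^{v/2}-1$. Then $pv\le2\phi(p,q')+2q'w$, and
$$2q'w-q(e^v-1)=2(q'-q)w-qw^2\le(q'-q)^2/q.\qedhere$$
\end{proof}

Although $U$ may be heavy-tailed, the product form mixes exponentially fast in space, because long intervals rarely fit. We call $B\subset\X_W$ \emph{full} if it contains all calls of $\X_W$ with $u,r\le K_0$. Let $\F_y$ be generated by the calls of $\eta$ with left endpoint at most $y$, and put $B_y=\{(x,u,r)\in B:\,x>y\}$. For $y\in W$ and $-\infty\le y'<y$, let $O_{y',y}$ be the length of the part of $W\cap[y,\infty)$ that is covered by the calls of $\eta$ with left endpoint in $(y',y]$. We abbreviate $O_y=O_{-\infty,y}$.

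\begin{lemma}\label{mixLem}
There are $c,C>0$ such that the following holds for all $W$, all full $B$ and all $a$, with $Q=Q_{B,a}$.
\begin{enumerate}
\item $Q(O_{y',y}>l\,|\,\F_{y'})\le Ce^{-cl}$ for all $l>0$.
\item Let $[y,y+l]\subset W$, and let the event $G$ be determined by the calls meeting $[y+l,\infty)$. Let $\xi,\xi'$ be finite sets of calls with left endpoints at most $y$ and right endpoints at most $y+l/2$, such that $a\cup\xi$ and $a\cup\xi'$ are admissible. Then
$$|Q_{B_y,a\cup\xi}(G)-Q_{B_y,a\cup\xi'}(G)|\le e^{-cl}.$$
In particular, $|Q(G|\F_y)-Q(G)|\le Ce^{-cl}$ on the event $\{O_y\le l/2\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For part (1), we may assume $[y,y+l]\subset W$. Given $\F_{y'}$, the remaining calls have a law of the form $Q'=Q_{B_{y'},a'}$. By (Q3), the probability that one of them covers $[y,y+l]$ is at most
$$\rho\,Q'([y,y+l]\text{ contains no saturated relay}).$$
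Choose $\lfloor l/(3K_0)\rfloor$ disjoint blocks of length $3K_0$ in $[y,y+l]$. For a given block, let $B'$ consist of the calls with $u,r\le K_0$ that cover its midpoint. They lie inside the block, they belong to $B_{y'}$, and $m(B')=m_0$ is a positive constant. Condition on all other calls, and add iid calls with law $m|_{B'}/m_0$ until the block contains a saturated relay. This takes at most $N$ steps, and admissibility is preserved until then. By (Q1), the block therefore contains a saturated relay with conditional probability at least $\min_{0\le n\le N}e^{-m_0}m_0^n/n!$. The calls in $B'$ do not affect the other blocks, so part (1) follows.

For part (2), take independent samples from the two laws, and put $v_0=y+2l/3$. At step $n\ge0$, we declare failure if $v_n>y+l$. Otherwise we reveal in both samples the calls with left endpoint at most $v_n$, and we stop if none of them covers $v_n$. If we do not stop, we put $v_{n+1}=v_n+1+O$, where $O$ is the larger of the two values of $O_{v_n}$.

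At each step, the calls known beforehand do not reach $v_n$. Hence, by (Q2) we stop with conditional probability at least $e^{-2\rho}$, and by the proof of part (1) the increment $v_{n+1}-v_n$ has a uniform exponential tail. For small $c'>0$, the conditional expectation of $e^{c'(v_{n+1}-v_n)}\one\{\text{no stop at step }n\}$ is thus at most $1$. By the maximal inequality for supermartingales, failure has probability at most $e^{-c'l/3}$. If we stop at $v$, then the unrevealed calls have the law $Q_{B_v,a}$ in both samples, and they determine $G$. This proves the first bound. The second follows by averaging over $\xi'$ and using part (1).
\end{proof}

\subsection{Proofs of Propositions~\ref{locProp},~\ref{eqProp} and~\ref{aprioriProp}}\label{basicSec}

\begin{proof}[Proof of Proposition~\ref{locProp}]
Start a right front at $L$, and whenever an arriving request of $\Pi$ covers it, move it to the left endpoint of that request. Define a left front from $-L$ symmetrically. The displacement of each front is distributed as $(Y_t)_{t\ge0}$. We claim that the two networks contain the same calls meeting the open interval between the fronts. Indeed, by induction a request contained in this interval is treated alike in both networks. Any other request is disjoint from the interval once the fronts have moved. If both displacements are less than $L-R$, the interval contains $[-R,R]$.
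\end{proof}

\begin{proof}[Proof of Proposition~\ref{eqProp}]
Stationarity of $\mu_W$ is the classical insensitivity property~\cite{BLL}, of which we include a short proof. Extend the intensity measure of $\Pi$ to all starting times $s\in\R$. We realize $\mu_W$ by conditioning the Poisson process of requests that meet $W$ and run at time $0$ to be admissible. This law is invariant under exchanging the age and the remaining time of every request. Let $m'$ be the intensity measure of the requests that meet $W$ and run at some time in $[0,t]$. The set consisting of the initial calls and of the calls accepted up to time $t$ has $\Lambda_{m'}$-density
$$Z_{\X_W,\emptyset}^{-1}\,\one\{\eta_s\text{ is admissible for all }s\in[0,t]\}\exp\Big(-\int_0^t\beta(\eta_s)\,\d s\Big),$$
where $\beta(\eta)$ is the arrival rate of the requests that meet $W$ and fit. Since $\beta(\eta)$ depends only on the intervals of $\eta$, both this density and $m'$ are invariant under the reflection of time about $t/2$. Hence $\eta_t$ has law $\mu_W$.

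Next, consider $W=[w,w']\supset[-L,L]$ and $W'=[w'',w']$ with $w''<w$. Under both $\mu_W$ and $\mu_{W'}$, condition on $\F_w$ and apply Lemma~\ref{mixLem} with $y=w$ and $l=L-R$. This gives $\Vert\mu_W-\mu_{W'}\Vert_R\le Ce^{-c(L-R)}$. By reflection in space, the same bound holds when the right endpoint is moved. Therefore $\mu_W$ converges as $W\uparrow\R$ to a law $\mu$ on $\Omega$, at the asserted rate. As the limit does not depend on how $W$ grows, $\mu$ is translation invariant.

Finally, couple the network on the line started from $\mu$ with the closed network on $W\supset[-L,L]$ started from $\mu_W$. By Proposition~\ref{locProp},
$$\Vert\nu_t-\mu_W\Vert_R\le\Vert\mu-\mu_W\Vert_L+2\P(Y_t\ge L-R).$$
Sending $W\uparrow\R$ and then $L\uparrow\infty$ shows that $\nu_t=\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{aprioriProp}]
For $t\ge r_0$, the set $\eta_t\cap\X_W$ is contained in the set of requests of $\Pi$ that meet $W$ and run at time $t$. The latter form a Poisson process of calls with intensity at most $m|_{\X_W}$. By~\eqref{subsetEq}, the law of $\eta_t\cap\X_W$ has $\mu_W$-density at most $e^{m(\X_W)}$, which gives the first bound. The same density bound holds for $\eta_t\cap\A_\tau$. This set is non-empty with probability at most $m(\A_\tau)$, so non-empty sets contribute at most $m(\X_W)m(\A_\tau)$ to $H_\tau(t)$. By (Q2), the empty set contributes at most $m(\A_\tau)$.
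\end{proof}

\subsection{Proof of Proposition~\ref{shortProp}}\label{shortSec}
A short call that meets no request during a period of length $K$ disappears without a trace. We show that such erasures remove a fixed fraction of the entropy.

Let $B=\X_W\setminus\A_0$, let $Q=Q_{B,a}$, and let $\nu$ be a law with $h(\nu|Q)<\infty$. For $i\in\Z$, let $\xi_i$ be the set of calls of $\eta$ with left endpoint in $[iK,(i+1)K)$. Only finitely many $\xi_i$ can be non-empty. For functions $\zeta,\zeta'$ of $\eta$, we write $h[\zeta]$ for the relative entropy of the laws of $\zeta$ under $\nu$ and $Q$, and we put $h[\zeta|\zeta']=h[\zeta,\zeta']-h[\zeta']\ge0$. The next proof uses a two-block estimate of the kind introduced in~\cite{Ce,DPP}.

\begin{lemma}\label{factLem}
There is $n\ge2$, depending on $K$ but not on $W$, $a$ or $\nu$, such that
$$h(\nu|Q)\le2\sum_ih[\xi_i\,|\,\xi_{<i},\xi_{i+n}].$$
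\end{lemma}
\begin{proof}
The capacity constraint at any relay involves only two consecutive $\xi_i$. Hence $(\xi_i)_i$ is a Markov chain under $Q$. By (Q2), each $\xi_i$ is empty with probability at least $\de=e^{-\la K^2}$, given all the others.

Fix $i$ and condition on $\xi_{<i}$. Let $Q_0$ be the law of $\xi_i$ given in addition $\xi_{i+1}=\emptyset$. By (Q1), the law of $\xi_i$ given any value of $\xi_{i+1}$ is at most $\de^{-1}Q_0$, whereas the law of $\xi_i$ without this conditioning is at least $\de Q_0$. The density of the former with respect to the latter thus lies in $[0,\de^{-2}]$. Next, run the chain from right to left. Every step has an atom of size $\de$ at $\emptyset$, so conditioning on $\xi_{i+n}$ changes the law of $\xi_{i+1}$ by at most $(1-\de)^{n-1}$ in total variation. It follows that the conditional law $Q_{12}$ of $(\xi_i,\xi_{i+n})$ has a density $1+f$ with respect to the product of its marginals $Q_1$ and $Q_2$, where
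$$|f|\le\e_n=\de^{-2}(1-\de)^{n-1}.$$
Let $\nu_{12},\nu_1,\nu_2$ be the corresponding conditional laws under $\nu$. Since $f$ has mean zero in each variable, the inequalities of Jensen and Pinsker give
\begin{align*}
h(\nu_1|Q_1)+h(\nu_2|Q_2)-h(\nu_{12}|Q_{12})&\le\log\int(1+f)\,\d(\nu_1\otimes\nu_2)\\
&\le\int f\,\d\big((\nu_1-Q_1)\otimes(\nu_2-Q_2)\big)\le2\e_nh(\nu_{12}|Q_{12}).
\end{align*}
Averaging over $\xi_{<i}$ and writing $h_i=h[\xi_i|\xi_{<i}]$, we obtain
$$h_i\le h[\xi_i\,|\,\xi_{<i},\xi_{i+n}]+2\e_n(h_i+\dots+h_{i+n}).$$
Since $\sum_ih_i=h(\nu|Q)$, it remains to sum over $i$ and to choose $n$ with $2(n+1)\e_n\le1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{shortProp}]
Among the requests arriving in $(t,t+K]$ and meeting $W$, let $\Pi^\circ$ consist of those contained in $W$ and $\Pi^\partial$ of the others. The mean size of $\Pi^\partial$ is at most $\beta=2\la K\E[U]$. The state of the closed network at time $t+K$ is a function $\Phi(\eta_t,\Pi^\circ,\Pi^\partial)$. For the network on the line,
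$$\eta_{t+K}\cap\X_W=\Phi(\eta_t\cap\X_W,\Pi^\circ,\Pi'),$$
where $\Pi'$ is the set of accepted requests in $\Pi^\partial$. Let $E$ be the event that $\Pi^\partial=\emptyset$ and an independent fair coin shows heads. We compare our network with the stationary closed network, separately on $E$ and on $E^c$.

First, condition on $E$. Let $J$ be the set of $i\in\Z$ for which no request of $\Pi^\circ$ meets $[iK,(i+2)K]$ and a further independent coin, one for each $i$, shows heads. For every $i$, the event
\begin{equation}\label{patternEq}
i,\dots,i+n-1\in J\quad\text{and}\quad i+n\notin J
\end{equation}
has probability at least $2\g_0=2^{-n-1}\exp(-\la K((n+1)K+\E[U]))$. Define the $\xi_i$ from the short calls at time $t$. The state at time $t+K$ is determined by $\Pi^\circ$, the long calls at time $t$ and $\xi_{J^c}=(\xi_i)_{i\notin J}$. Moreover, $(\Pi^\circ,J)$ is independent of $\eta_t$. Given the long calls and $J$, the chain rule yields
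$$h[\xi_J\,|\,\xi_{J^c}]=\sum_{i\in J}h[\xi_i\,|\,\xi_{<i},\xi_{J^c}].$$
If $i$ satisfies~\eqref{patternEq}, then by the Markov property the conditional $Q$-law in the $i$th term depends only on $(\xi_{<i},\xi_{i+n})$. By convexity, this term is at least $h[\xi_i|\xi_{<i},\xi_{i+n}]$. We average over $J$ and the long calls, and apply Lemma~\ref{factLem}. By data processing, the relative entropy at time $t+K$ given $E$ is at most
$$H(t)-\g_0(H(t)-H_0(t)).$$

Now condition on $E^c$. For the closed network, the relative entropy at time $t+K$ is at most $H(t)$. For the network on the line, let $m'$ be the intensity measure of $\Pi^\partial$. By~\eqref{subsetEq}, the law of $\Pi'$ given $\eta_t\cap\X_W$, $\Pi^\circ$ and $E^c$ is at most $\Lambda_{m'}/\P(E^c)$. The law of $\Pi^\partial$ given $E^c$ is at least $e^{-\beta}\Lambda_{m'}/(2\P(E^c))$. By the chain rule, the arguments of $\Phi$ therefore have relative entropy at most $H(t)+\beta+\log2$.

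Since $\P(E)\ge e^{-\beta}/2$, joint convexity gives the assertion with $\g=\g_0e^{-\beta}/2$ and $C_K=\beta+\log2$.
\end{proof}

\subsection{Subadditivity for the admission probabilities}\label{subSec}
An arriving call learns one bit about the network, namely whether it fits. The following lemma bounds the total information in these bits. The linear dependence on $u$ is the reason why first moments suffice in Theorem~\ref{mainThm}.

\begin{lemma}\label{subLem}
There is $C_0\ge1$ such that the following holds for all $W$, all full $B$, all $a$ and all laws $\nu$. Let $Q=Q_{B,a}$ and $u>0$, and let $G(x)$ be the event that $[x,x+u]\cap W$ contains no saturated relay. Then
$$\int_\R\phi\big(\nu(G(x)),Q(G(x))\big)\,\d x\le C_0(1+u)\,h(\nu|Q).$$
\end{lemma}
\begin{proof}
We may assume that $h=h(\nu|Q)$ is finite. Let $\ell=C_2(1+u)$, where $C_2\ge2$ is a large constant. Consider a translate of $\ell\Z$, and let $x_1<\dots<x_n$ be those of its points for which $[x_j,x_j+u]$ meets $W$. Put $G_j=G(x_j)$, $p_j=\nu(G_j)$ and $q_j=Q(G_j)$. It suffices to show that
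\begin{equation}\label{gridEq}
\sum_{j\le n}\phi(p_j,q_j)\le Ch,
\end{equation}
since integration over the translate then gives the factor $\ell$.

\medskip
\emph{Step 1: notation.}
Let $y_j$ be the right endpoint of $[x_j,x_j+u]\cap W$, and let $y_0=-\infty$. Then $G_j\in\F_{y_j}$. Let $\nu^i$ be the law that agrees with $\nu$ on $\F_{y_i}$ and has the same conditional law as $Q$ given $\F_{y_i}$. Thus $\nu^0=Q$, and by the chain rule the numbers $h_i=h(\nu^i|\nu^{i-1})$ satisfy $\sum_ih_i\le h$.

Put $\de=e^{-c\ell/32}$, with $c$ from Lemma~\ref{mixLem}. If $C_2$ is large, then $\log(1/\de)\ge2$, and that lemma gives, for all integers $k\ge1$,
\begin{align}
Q(O_{y_{i-1},y_i}>k\ell/4\,|\,\F_{y_{i-1}})&\le\de^{4k},\label{tailEq}\\
|Q(G_{i+k}\,|\,\F_{y_i})-q_{i+k}|&\le\de^{4k}\qquad\text{on }\{O_{y_i}\le k\ell/4\}.\label{inflEq}
\end{align}
If $a$ alone saturates a relay of $[x_j,x_j+u]\cap W$, then $p_j=q_j=0$ and $j$ does not contribute to~\eqref{gridEq}. For all other $j$, (Q2) gives $q_j\ge e^{-\rho-\la\E[D]u}\ge\de$, again for large $C_2$.

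\medskip
\emph{Step 2: calls that are much more likely under $\nu$.}
Put $t_{i,k}=\nu(O_{y_{i-1},y_i}>k\ell/4)$, and let $\mathcal K_i$ be the finite set of $k\ge1$ with $t_{i,k}>\de^{2k}$. We apply~\eqref{dvEq} to $\nu^i$, $\nu^{i-1}$ and
$$F=\log(1/\de)\sum_{k\in\mathcal K_i}\one\{O_{y_{i-1},y_i}>k\ell/4\}.$$
If $k$ is the largest index contributing to $F$, then $e^F\le\de^{-k}$. Hence, by~\eqref{tailEq},
$$\int e^F\,\d\nu^{i-1}\le1+\sum_{k\in\mathcal K_i}\de^{3k}\le1+\sum_{k\in\mathcal K_i}t_{i,k},$$
and so $(\log(1/\de)-1)\sum_{k\in\mathcal K_i}t_{i,k}\le h_i$. Therefore the numbers
$$\theta_j=\sum_{1\le k<j}t_{j-k,k}\,\one\{k\in\mathcal K_{j-k}\}$$
satisfy
\begin{equation}\label{thetaEq}
\log(1/\de)\sum_{j\le n}\theta_j\le2h.
\end{equation}

Now let $1\le k<j$ and $i=j-k$. If $O_{y_i}>k\ell/4$, then $O_{y_{j-k'-1},y_{j-k'}}>k'\ell/4$ for some $k'\ge k$. By a union bound, in which we use~\eqref{tailEq} for the term $k'=k$ under $\nu^{i-1}$,
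\begin{equation}\label{overEq}
P(O_{y_i}>k\ell/4)\le\theta_j+2\de^{2k}\qquad\text{for }P\in\{\nu^i,\nu^{i-1}\}.
\end{equation}
The function $g=Q(G_j|\F_{y_i})-q_j$ is bounded by $1$ in absolute value. By~\eqref{inflEq} and~\eqref{overEq}, both choices of $P$ satisfy
\begin{equation}\label{gEq}
P(G_j)-q_j=\int g\,\d P\qquad\text{and}\qquad\int|g|\,\d P\le\theta_j+3\de^{2k}.
\end{equation}

\medskip
\emph{Step 3: indices with $\theta_j\le q_j$.}
Let $k_0$ be the smallest $k\ge1$ such that $\theta_j>\de^{2k}$ or $k=j$. Then $|\nu^{j-k_0}(G_j)-q_j|\le4\theta_j$, by~\eqref{gEq} if $k_0<j$ and trivially otherwise. For $1\le k<k_0$, part (2) of Lemma~\ref{entLem} and~\eqref{gEq} give
$$|\nu^{j-k}(G_j)-\nu^{j-k-1}(G_j)|\le4\de^k\sqrt{h_{j-k}}.$$
Hence $q'=\nu^{j-1}(G_j)$ satisfies $|q'-q_j|\le4\theta_j+4\sum_{1\le k<j}\de^k\sqrt{h_{j-k}}$. Part (1) of Lemma~\ref{entLem} gives $\phi(p_j,q')\le h_j$. By part (3), the Cauchy--Schwarz inequality and $q_j\ge\de\vee\theta_j$, we conclude that
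\begin{equation}\label{case1Eq}
\phi(p_j,q_j)\le2h_j+32\,\theta_j+64\sum_{1\le k<j}\de^kh_{j-k}.
\end{equation}

\medskip
\emph{Step 4: indices with $\theta_j>q_j$.}
Here $j\ge2$. Let $G'=G_j\cap\{O_{y_{j-1}}\le\ell/4\}$ and $p'=\nu(G')$. By~\eqref{overEq}, we have $0\le p_j-p'\le2\theta_j$. By~\eqref{inflEq}, we have $\nu^{j-1}(G')\le2q_j$, so that parts (1) and (3) of Lemma~\ref{entLem} give $\phi(p',q_j)\le2h_j+q_j$. The derivative of $\phi(\cdot,q_j)$ on $(0,1]$ is at most $\log(1/\de)$. Therefore,
\begin{equation}\label{case2Eq}
\phi(p_j,q_j)\le2h_j+\theta_j+2\theta_j\log(1/\de).
\end{equation}
Summing~\eqref{case1Eq} and~\eqref{case2Eq} and using~\eqref{thetaEq} proves~\eqref{gridEq}.
\end{proof}

\subsection{Proof of Proposition~\ref{longProp}}\label{longSec}
We follow the calls that end up in $\eta_t\cap\A_\tau$ from the moment of their arrival.

\begin{proof}[Proof of Proposition~\ref{longProp}]
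For $s\in[t',t]$, put $\zeta_s=\eta_s\cap\A_{\tau+t-s}$. We record calls by their end time rather than their remaining time. In these coordinates, the set $\A_{\tau+t-s}$ does not depend on $s$, and $(\zeta_s)_s$ changes only by the addition of calls. Let $\alpha(\d z)=\la\,\d x\,\pi(\d u,\d r)$ be the arrival intensity, and let $p_s(z,a)$ be a jointly measurable version of the conditional probability that $z$ fits into $\eta_s$, given $\zeta_s=a$. For bounded $F$, the compensation formula gives
$$\frac{\d}{\d s}\E[F(\zeta_s)]=\int_{\A_{\tau+t-s}}\E\big[\big(F(\zeta_s\cup\{z\})-F(\zeta_s)\big)\,p_s(z,\zeta_s)\big]\,\alpha(\d z)$$
in the integrated sense. This is the forward equation of a Markovian birth process with rates $p_s(z,a)\alpha(\d z)$. The total rate is bounded by $\alpha(\X_W)<\infty$, so the solution is unique. Hence this birth process, started from the law of $\zeta_{t'}$, has the same one-time marginals as $(\zeta_s)_s$.

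The same applies to the stationary closed network. By (Q1), its rates are given by
$$q_s(z,a)=Q_{B,a}(z\text{ fits}),\qquad B=\X_W\setminus\A_{\tau+t-s}.$$
Girsanov's formula for jump processes~\cite{Br} expresses the relative entropy of the path laws of the two birth processes. By data processing,
\begin{equation}\label{girsEq}
H_\tau(t)\le H_{\tau+t-t'}(t')+\int_{t'}^t\int_{\A_{\tau+t-s}}\E\big[\phi\big(p_s(z,\zeta_s),q_s(z,\zeta_s)\big)\big]\,\alpha(\d z)\,\d s.
\end{equation}

Let $\hat p_s(z,a)$ be defined like $p_s(z,a)$, with $\eta_s\cap\X_W$ in place of $\eta_s$. Then $p_s=\hat p_s$ if the network is closed or if the interval of $z$ lies in $W$. Otherwise $p_s\le\hat p_s$, and convexity gives $\phi(p_s,q_s)\le\phi(\hat p_s,q_s)+\phi(0,q_s)\le\phi(\hat p_s,q_s)+1$. For fixed $(u,r)$, this exception concerns a set of $x$ of Lebesgue measure at most $2u$.

The set $B$ is full, since $K\ge K_0$. We apply Lemma~\ref{subLem} to the conditional law of $\eta_s\cap B$ given $\zeta_s$. By the chain rule, its relative entropy has mean at most $H(s)$. For fixed $(u,r)$, the integral over $x$ in~\eqref{girsEq} is therefore at most $\la(1+u)(C_0H(s)+2\chi)$. Integrating with respect to $\pi$ completes the proof.
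\end{proof}

\section{Outline of proof of Theorem~\ref{ldpThm}}\label{out2Sec}
From now on, $U$ and $D$ are independent. The existence of a rate function follows from the subadditivity method of Ruelle and Lanford, see~\cite{dz98}.

\begin{proposition}\label{existProp}
The family $\{\Gamma_n\}_n$ satisfies the large deviation principle with speed $n^2$ and a convex good rate function $I$.
\end{proposition}

Subadditivity gives no information about the zeros of $I$. This is where Theorem~\ref{mainThm} enters, in particular its uniformity in the initial state.

\begin{proposition}\label{concProp}
For every $\e>0$, the probability $\P(|\Gamma_n-g_*|>\e)$ tends to zero. If $\E[e^{\theta UD}]<\infty$ for some $\theta>0$, then it decays exponentially in $n^2$.
\end{proposition}

Without the exponential moment, a few large transmissions can jam the whole network.

\begin{proposition}\label{jamProp}
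If $\E[e^{\theta UD}]=\infty$ for all $\theta>0$, then $I(\la)=0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{ldpThm}]
By (Q2), $b(u)\le1-e^{-\rho-\la\E[D]u}$, so that $g_*<\la$. Propositions~\ref{existProp} and~\ref{concProp} give the large deviation principle, the identity $I(g_*)=0$ and part (1). Part (2) follows from Proposition~\ref{jamProp} and convexity.
\end{proof}

\section{Proofs of supporting results for Theorem~\ref{ldpThm}}\label{sup2Sec}

\subsection{Proof of Proposition~\ref{existProp}}
\begin{proof}
Fix $l\ge1$, and place a grid of $q^2$ squares of side $l$ in $[0,n]^2$, where $q=\lfloor n/l\rfloor$. The number of offered requests that lie in none of these squares is Poisson with mean at most $\la qn\E[U+D]+2\la ln$. Given that there is no such request, $n^2\Gamma_n$ is a sum of $q^2$ independent copies of $l^2\Gamma_l$. Hence, for $g\in\R$ and $\e>0$,
$$\liminf_{n\uparrow\infty}n^{-2}\log\P(|\Gamma_n-g|<2\e)\ge l^{-2}\log\P(|\Gamma_l-g|<\e)-\la\E[U+D]/l.$$
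Taking the upper limit in $l$ and sending $\e\downarrow0$ shows that
$$I(g)=-\lim_{\e\downarrow0}\liminf_{n\uparrow\infty}n^{-2}\log\P(|\Gamma_n-g|<\e)$$
is unchanged when the lower limit is replaced by the upper limit. By~\cite[Theorem 4.1.11]{dz98}, this equality implies the weak large deviation principle with rate function $I$. Since $n^2\Gamma_n$ is bounded by a Poisson variable with mean $\la n^2$, the family is exponentially tight. Hence the full principle holds and $I$ is good. Prescribing values near $g$ in half of the squares and values near $g'$ in the others gives $2I((g+g')/2)\le I(g)+I(g')$. As $I$ is lower semicontinuous, it is convex.
\end{proof}

\subsection{Proof of Proposition~\ref{concProp}}
\begin{proof}
In this proof, an event is \emph{negligible} if its probability decays exponentially in $n^2$. Divide $[0,n)^2$ into cells $\Delta=[i,i+1)\times[j,j+1)$, and let $F_\Delta$ be the number of frustrated transmitters with starting point in $\Delta$. Fix $\e>0$. By a union bound and the Poisson tail estimate, we can choose $\de\in(0,\e)$ such that, outside a negligible event,
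\begin{equation}\label{fewEq}
\text{any collection of at most $\de n^2$ cells contains at most $\e n^2$ starting points.}
\end{equation}

\medskip
\emph{Step 1: local copies.}
By part (2) of Theorem~\ref{mainThm} and the Mecke formula, there are $L$ and $t_0$ with the following property. Start the network on the line at some time before $j-t_0$, from a state whose calls meeting $[i-L,i+L]$ end by time $j-t_0$. Then the mean number of frustrated transmitters in $\Delta$ is within $\e$ of $g_*$.

For integers $T>t_0$ and $L'>L+1$, consider the following two events.
\begin{enumerate}
\item[$E_\Delta$:] A request meeting $[i-L,i+L]$ starts by time $j-T$ and ends after time $j-t_0$.
\item[$E'_\Delta$:] A chain of intersecting intervals requested during $(j-T,j+1]$ connects $[i,i+1]$ to the complement of $[i-L',i+L']$.
\end{enumerate}
We choose $T$ so large that $\P(E_\Delta)\le\de/4$, and then $L'$ so large that $\P(E'_\Delta)\le\de/4$ and $(\la+\la^2)\P(E'_\Delta)\le\e^2$. We call $[i-L',i+L']\times[j-T,j+1]$ the \emph{box} of $\Delta$.

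If the box lies in $[0,n]^2$, restart the network from its actual state at time $j-T$, and offer it all later requests of $\Pi$ with interval in $[i-L',i+L']$. Let $\tilde F_\Delta$ be the resulting number of frustrated transmitters in $\Delta$, and let $f_\Delta\in[0,\la]$ be its conditional mean given the requests up to time $j-T$. For the other cells, put $\tilde F_\Delta=f_\Delta=0$. Outside $E'_\Delta$, the restarted network makes the same decisions in $\Delta$ as the network on the line with the same state at time $j-T$. By the Cauchy--Schwarz inequality, $|f_\Delta-g_*|\le2\e$ whenever the box lies in $[0,n]^2$ and $E_\Delta$ does not occur.

\medskip
\emph{Step 2: concentration of the copies.}
Group the cells by the residues of $i$ modulo $2L'+1$ and of $j$ modulo $T+1$. Within a group, the requests up to time $j-T$ determine the variables $\tilde F_\Delta$ in the rows below $j$. Given these requests, the variables in row $j$ are independent, and each is bounded by a Poisson variable with mean $\la$. Chernoff's bound for martingales shows that, outside a negligible event,
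\begin{equation}\label{martEq}
\Big|\sum_\Delta(\tilde F_\Delta-f_\Delta)\Big|\le\e n^2.
\end{equation}

\medskip
\emph{Step 3: exceptional cells.}
For $M\ge1$, call a request \emph{large} if $U_i\vee D_i>M$. A cell is \emph{exceptional} if
\begin{enumerate}
\item[(a)] its box is not contained in $[M,n-M]^2$, or
\item[(b)] $E_\Delta$ or $E'_\Delta$ is realized by requests that are not large, or
\item[(c)] its box meets the rectangle of a large request.
\end{enumerate}
For all other cells, $F_\Delta=\tilde F_\Delta$ and $|f_\Delta-g_*|\le2\e$. If at most $\de n^2$ cells are exceptional, then~\eqref{fewEq} and~\eqref{martEq} give $|\Gamma_n-g_*|\le(4+\la)\e$.

There are $O(n)$ cells of type (a). The events in (b) have probability at most $\de/2$ and a finite range of dependence. By Hoeffding's inequality on sublattices, at most $2\de n^2/3$ of them occur, outside a negligible event. It remains to consider the number $V$ of cells of type (c) that are not of type (a). We have
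$$\E[V]\le\la n^2\,\E[(2L'+U)(T+1+D);\,U\vee D>M].$$
Thus $\sup_n\P(V>\de n^2/4)\to0$ as $M\uparrow\infty$, which proves the first assertion.

Now suppose that $UD$ has an exponential moment. By independence so do $U$ and $D$, and by H\"older's inequality so does $Z=(1+U)(1+D)$. A request with marks $(u,d)$ meets at most $C'(1+u)(1+d)$ boxes, where $C'$ depends on $L'$ and $T$. The starting points for which it meets $[0,n]^2$ have area at most $n^2(1+u)(1+d)$. Hence,
$$\log\E[e^{vV}]\le\la n^2\,\E[Z(e^{vC'Z}-1);\,U\vee D>M].$$
For a small fixed $v>0$ and large $M$, the right-hand side is at most $v\de n^2/8$. Then $\{V>\de n^2/4\}$ is negligible, which proves the second assertion.
\end{proof}

\subsection{Proof of Proposition~\ref{jamProp}}
\begin{proof}
Fix $\e\in(0,1)$, and choose $u_0,d_0>0$ with $\P(U\ge u_0,D\ge d_0)>0$. By independence, conditioning on this event makes $UD$ stochastically larger. Hence $\E[e^{\theta UD};\,U\ge u_0,D\ge d_0]=\infty$ for all $\theta>0$. Therefore, infinitely many of the pairs $(u,d)=(u_0(1+\e)^i,d_0(1+\e)^j)$ with $i,j\ge0$ satisfy
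\begin{equation}\label{markEq}
\P\big(u\le U<(1+\e)u,\ d\le D<(1+\e)d\big)\ge e^{-\e ud},
\end{equation}
since otherwise the expectation would be finite for $\theta=\e/8$. Fix such a pair with $\la\e^2ud\ge N$.

Cover $[0,n]^2$, up to an area of order $n$, by disjoint translates of the tile $[0,(1+2\e)u)\times[0,(1+2\e)d)$ contained in it. The \emph{core} of the tile is $[\e u,u)\times[\e d,d)$. A request is \emph{special} if it starts in $[0,\e u)\times[0,\e d)$ and has marks as in~\eqref{markEq}. Its rectangle then lies in the tile and contains the core. We use the same terms for all translates.

Let $E$ be the event that each tile has exactly $N$ special requests, and that no other request starts in $[0,n]^2$ outside the cores. The part of a tile outside its core has area at most $9\e ud$. Each tile therefore contributes to $\P(E)$ a factor of at least
$$e^{-9\la\e ud}\,\frac{(\la\e^2ud\,e^{-\e ud})^N}{N!}\ge e^{-(9\la+N)\e ud}.$$
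Thus $\P(E)\ge\exp(-(9\la+N)\e n^2-O(n))$.

On $E$, induction over the arrival times shows that every special request is accepted and that every offered request starting in a core is lost. The requests starting in cores are independent of $E$. Hence, given $E$, the variable $\Gamma_n$ converges in probability to $g_\e=\la(1-\e)^2/(1+2\e)^2$. It follows that $I(g_\e)\le(9\la+N)\e$. Sending $\e\downarrow0$ and using lower semicontinuity, we obtain $I(\la)=0$.
\end{proof}

\end{document}
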